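# Neutrino masses across the thresholds of the Type-III seesaw: complete one-loop evolution and next-to-leading logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the renormalization group evolution of neutrino masses when the fermion triplets of the Type-III seesaw decouple at different scales. Between the thresholds, the Weinberg operator does not close under one-loop renormalization. It mixes with an operator that has no Type-I analogue, and we derive the complete coupled equations. We then obtain a closed formula for the low-energy mass matrix at next-to-leading logarithmic (NLL) accuracy. The formula holds for any number of triplets and any mass spectrum, with Yukawa couplings up to order one, provided the seesaw sum has no large cancellations. Finally, we show that one-loop running can make a massless neutrino massive, which is impossible in the Type-I seesaw.

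## I. Introduction

Several neutrino oscillation parameters are now known at the percent level. If neutrinos are Majorana particles, their masses are described at low energies by the Weinberg operator [1]. The Type-III seesaw [2] generates this operator through the exchange of heavy SU(2)$_L$ triplet fermions. Comparing the model with data requires renormalization group (RG) evolution, and the triplet masses may be many orders of magnitude apart.

The one-loop running of the Weinberg operator was found in Ref. [3], and Type-I threshold effects were studied in Ref. [4]. Chakrabortty, Dighe, Goswami and Ray [5] extended this work to non-degenerate triplets. They gave one-loop equations, kept only the Weinberg operator between the thresholds, and treated that region numerically.

There has been much progress since.

- Zhang [6] found terms missing from the Type-I threshold equations. He also proved that one-loop Type-I running leaves a massless neutrino massless.
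- The two-loop running of the Weinberg operator is known in the standard model (SM) [7], and in the SM with singlet fermions [8].
- One-loop matching is known when all triplets are removed at a single scale [9, 10]. Such matching leaves logarithms of the heavy mass ratios unsummed, as noted recently for singlets [11].
- One-loop equations exist for general effective theories in tensor form [12].

To our knowledge, Ref. [5] remains the most complete treatment of the running between triplet thresholds.

In this work we improve on it in three ways. First, we give the complete one-loop equations at dimension five, Eqs. (6)–(12). Second, we derive the two-loop terms needed between the thresholds and sum all next-to-leading logarithms, Eq. (20). Third, we show that the theorem of Ref. [6] fails for triplets and compute the induced mass, Eqs. (23) and (24).

Section II defines the model and its effective vertices. Section III contains the radiative corrections, and Sec. IV applies them to neutrino masses and mixing. Section V gives illustrative estimates and Sec. VI concludes. The algebra is collected in two appendices.

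## II. The Type-III seesaw model

### A. The Lagrangian

We use left-handed Weyl fields $\ell=(\nu,e)$, $e^c$ and $\Sigma_i=\Sigma_i^a\sigma^a$, with $i=1,\dots,r$. The Higgs doublet is $\phi$, and $\tilde\phi=i\sigma^2\phi^*$. The non-gauge interactions are $-V-(W+\text{h.c.})$, where $V=m^2\phi^\dagger\phi+\lambda(\phi^\dagger\phi)^2$. The renormalizable part of $W$ is

$$
W_4=\tfrac12M_{ij}\Sigma^a_i\Sigma^a_j+Y_{i\alpha}\,\tilde\phi^\dagger\Sigma_i\ell_\alpha+(Y_e)_{\alpha\beta}\,e^c_\alpha\,\phi^\dagger\ell_\beta+\text{quark terms}. \tag{1}
$$

The $i$-th row of $Y$ is written $Y_i$. We define $\epsilon=1/16\pi^2$, $\dot X=\epsilon^{-1}dX/d\ln\mu$, and

$$
E=Y_e^\dagger Y_e,\qquad S=Y^\dagger Y,\qquad R=YY^\dagger,\qquad X_q=Y_q^\dagger Y_q,
$$

$$
T=\mathrm{Tr}(E+3S+3X_u+3X_d),\qquad T'=\mathrm{Tr}(E^2+3X_u^2+3X_d^2).
$$

All parameters are in the $\overline{\rm MS}$ scheme. The $\lambda$, $\kappa$ and $g_1^2$ of Ref. [5] are respectively $4$, $2$ and $5/3$ times ours.

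### B. The effective vertices

A pair of Higgs fields is either a triplet with hypercharge $\pm1$, or a singlet or triplet with zero hypercharge. The only fermion pairs that can combine with these are $\ell\ell$, $e^c\Sigma$ and $\Sigma\Sigma$. Hence

$$
W_5=-\tfrac12\kappa_{\alpha\beta}(\tilde\phi^\dagger\ell_\alpha)(\tilde\phi^\dagger\ell_\beta)+C_{\alpha i}\,e^c_\alpha\,\phi^\dagger\Sigma_i\tilde\phi+\tfrac12D_{ij}\,\phi^\dagger\Sigma_j\Sigma_i\phi . \tag{2}
$$

We split $D=D_s+D_a$ into symmetric and antisymmetric parts and set $D_+=D_s+2D_a$. The vertex $C$ has no analogue for singlets, because $\phi^\dagger\tilde\phi=0$. The only other independent dimension-five operators are the triplet dipoles, which are not generated at one loop (Sec. III B).

The light neutrino mass matrix is

$$
m_\nu=-\tfrac{v^2}{2}K,\qquad K=\kappa+Q,\qquad Q=Y^TM^{-1}Y . \tag{3}
$$

## III. Radiative corrections in the Type-III seesaw

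### A. Sequential decoupling

Order the masses as $M_1\le\dots\le M_r$, and define the thresholds by $\mu_i=M_i(\mu_i)$. Above $\mu_r$ the theory is renormalizable and $W_5=0$.

At tree level, crossing $\mu_i$ downwards adds $K_i=Y_i^TY_i/M_i$ to $\kappa$ and deletes the entries of $Y$, $M$, $C$ and $D$ that carry the index $i$. The triplets still present are called active, and their number is $n$.

### B. One-loop renormalization

In a one-particle-irreducible one-loop graph with one vertex from Eq. (2), two legs of that vertex lie in the loop and two are external. A dipole counterterm would require the scalar pair in the loop to turn into $F_{\mu\nu}$, which Lorentz invariance forbids. So no dipole is generated.

Write $W=\frac12\psi^T\mathcal M(\phi)\psi$ with $\mathcal M=\mathcal M^{(4)}+\mathcal M^{(5)}$. Subscripts $a,b$ denote derivatives with respect to the real scalar fields. In Landau gauge, a gauge boson attached to an external scalar of zero momentum gives no contribution. Five divergent structures remain.

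1. Scalar exchange with one mass insertion gives $2\mathcal M_a\mathcal M^\dagger\mathcal M_a$.
2. Gauge exchange between the two fermions gives $6g_A^2\,t^{AT}\mathcal M\,t^A$.
3. The Higgs wavefunction gives $\gamma\,\phi_a\mathcal M_a$, with $\gamma=T-\frac34g_1^2-\frac94g_2^2$.
4. Closing the two scalar legs gives $V_{ab}\mathcal M_{ab}$. This follows from $\delta\mathcal M=\frac12\mathcal M_{ab}\langle\phi_a\phi_b\rangle$ and $\langle\phi_a\phi_b\rangle\supset-\epsilon V_{ab}\ln\mu^2$.
5. The fermion–scalar bubble depends only on the total momentum entering it. Its divergence is proportional to $(\mathcal M_a\psi)^\dagger i\bar\sigma^\mu D_\mu(\mathcal M_a\psi)$.

The first three are the graphs of the renormalizable theory [13] with field-dependent vertices, so their coefficients are unchanged.

The fifth is removed by a redefinition of $\psi$. Its dimension-four part gives the usual generator $\frac12\mathcal M_a^{(4)\dagger}\mathcal M_a^{(4)}$. Its dimension-five part consists of a cross term and its conjugate. After integration by parts these give $\mathcal M_a^{(4)\dagger}\mathcal M_a^{(5)}$, without the factor $\frac12$.

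To first order in $W_5$, therefore,

$$
\dot{\mathcal M}=\Gamma^T\mathcal M+\mathcal M\Gamma+2\mathcal M_a\mathcal M^\dagger\mathcal M_a+V_{ab}\mathcal M_{ab}+6g_A^2\,t^{AT}\mathcal Mt^A+\gamma\,\phi_a\mathcal M_a , \tag{4}
$$

$$
\Gamma=\mathcal M_a^{(4)\dagger}\left(\tfrac12\mathcal M_a^{(4)}+\mathcal M_a^{(5)}\right). \tag{5}
$$

The fermion loop contributes $-\mathrm{Tr}[(\mathcal M^\dagger\mathcal M)^2]$ to $\dot V$.

Equation (4) is a compact form of the part of the general problem [12] needed here. The importance of the dimension-five bubble for seesaw thresholds was first recognized in Ref. [6].

### C. The one-loop β functions

Appendix A evaluates Eq. (4). The dimension-five couplings obey

$$
\dot\kappa=\alpha_\kappa\kappa+\kappa P_\kappa+P_\kappa^T\kappa+4\left(Y^TC^\dagger Y_e+Y_e^TC^*Y\right),\qquad P_\kappa=\tfrac52S-\tfrac32E, \tag{6}
$$

$$
\dot C=\alpha_CC+3Y_eY_e^\dagger C-3CR^T+3Y_eY^\dagger D_++2Y_e\kappa^*Y^T, \tag{7}
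$$

$$
\dot D=\alpha_sD_s+\alpha_aD_a+R(7D_s+9D_a)+(D_s-3D_a)R^T+12\,YY_e^\dagger C, \tag{8}
$$

where

$$
\begin{aligned}
\alpha_\kappa&=2\gamma+4\lambda+\tfrac32(g_1^2+g_2^2),&\qquad \alpha_C&=2\gamma+4\lambda,\\
\alpha_s&=2\gamma+12\lambda-12g_2^2,&\qquad \alpha_a&=2\gamma+4\lambda-6g_2^2 .
\end{aligned}
$$

The renormalizable couplings obey

$$
\dot Y=Y\left(\tfrac52S+\tfrac52E+\gamma-6g_2^2\right)-MY^*\kappa+2D_+M^*Y, \tag{9}
$$

$$
\dot Y_e=Y_e\left(\tfrac32E+\tfrac{15}2S+\gamma-3g_1^2\right)+12\,CM^*Y, \tag{10}
$$

$$
\dot M=RM+MR^T-12g_2^2M+4m^2D_s, \tag{11}
$$

$$
\begin{aligned}
\dot\lambda={}&24\lambda^2+4\gamma\lambda+\tfrac38(g_1^2+g_2^2)^2+\tfrac34g_2^4-2T'-8\,\mathrm{Tr}(ES)-10\,\mathrm{Tr}\,S^2\\
&+\left\{\mathrm{Tr}\left[2\kappa Y^\dagger MY^*-4(3D_s+2D_a)M^*R-8CM^*YY_e^\dagger\right]+\text{c.c.}\right\}.
\end{aligned}\tag{12}
$$

The Higgs mass parameter obeys

$$
\dot m^2=(2\gamma+12\lambda)m^2-12\,\mathrm{Tr}(MM^*R)-6\left[\mathrm{Tr}(D_sM^*MM^*)+\text{c.c.}\right].
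$$

The gauge and quark Yukawa equations receive no dimension-five terms and are those of Ref. [5].

The last term of Eq. (7) is the essential new feature. Although $C=D=0$ at $\mu_r$, the Weinberg operator generates $C$, which generates $D$, and both feed back into $K$. The mixing arises from Higgs exchange between the vertices $Y$ and $Y_e$. This is an exceptional four-fermion amplitude, of the kind known to evade helicity selection rules [14].

Compared with Ref. [5], all terms containing $C$ or $D$ are new, as are the $\kappa$ terms in Eqs. (9) and (12). The coefficient of $S$ in $P_\kappa$ is $\frac52$ rather than $\frac32$. The two triplet traces in the first line of Eq. (12) also differ. In the normalization of Ref. [5] their coefficients are $-32$ and $-40$, instead of $0$ and $-20$.

The equations pass three checks.

- $\dot Y$ and $\dot D_s$ can each be read from both the neutral and the charged mass matrix, and the results agree.
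- The mixing among $\kappa$, $C$ and $D$ is symmetric in the norm $\mathrm{Tr}(\kappa^\dagger\kappa+4C^\dagger C+D_s^\dagger D_s+2D_a^\dagger D_a)$ of the four-particle states that these operators create.
- For singlets, Eq. (4) reproduces the $\ell\ell\phi\phi$ and $NN\phi^\dagger\phi$ terms of Ref. [6].

Combining the equations, and dropping the negligible $m^2D_s$ term, gives

$$
\begin{aligned}
\dot K={}&2\gamma K+KP_Q+P_Q^TK+(\alpha_\kappa-2\gamma)\kappa-4(\kappa E+E^T\kappa)\\
&+\left[4Y^TC^\dagger Y_e+2Y^TM^{-1}D_+M^*Y+\text{transpose}\right],
\end{aligned}\tag{13}
$$

with $P_Q=\frac32S+\frac52E$. The first line agrees with Ref. [5], because the new $S\kappa$ terms cancel between $\kappa$ and $Q$, as they do for singlets [6]. The second line does not cancel.

### D. Two-loop terms

Section IV shows that the two-loop terms between the thresholds are needed only with no triplet Yukawa coupling inside a loop. We call this limit the *reference theory*. In it $T$ does not contain $S$, and $E=\mathrm{diag}(y_\alpha^2)$ stays diagonal. Each matrix element then runs multiplicatively:

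$$
\frac{d\kappa_{\alpha\beta}}{d\ln\mu}=\gamma^\kappa_{\alpha\beta}\,\kappa_{\alpha\beta},\qquad \frac{d(K_i)_{\alpha\beta}}{d\ln\mu}=\gamma^Q_{\alpha\beta}\,(K_i)_{\alpha\beta}\quad(i\text{ active}).
$$

Define $\eta=y_\alpha^2+y_\beta^2$, $\eta'=y_\alpha^4+y_\beta^4$, and

$$
\mathcal G=\tfrac{15}4g_2^2T+40g_3^2\mathrm{Tr}(X_u+X_d)+\tfrac5{12}g_1^2\mathrm{Tr}(15E+17X_u+5X_d)+3\,\mathrm{Tr}(X_uX_d).
$$

Then

$$
\begin{aligned}
\gamma^\kappa_{\alpha\beta}={}&\epsilon\left(\alpha_\kappa-\tfrac32\eta\right)+\epsilon^2\Big[\mathcal G-\tfrac12T'-4\lambda(7\lambda+2T+g_1^2)-\tfrac{129}8g_1^4-\tfrac{83}4g_1^2g_2^2\\
&-\left(\tfrac{169}{24}+\tfrac23n\right)g_2^4-\left(\tfrac{57}{16}g_1^2-\tfrac{33}{16}g_2^2-\tfrac54T\right)\eta+\tfrac{19}4\eta'+2y_\alpha^2y_\beta^2\Big],
\end{aligned}\tag{14}
$$

$$
\begin{aligned}
\gamma^Q_{\alpha\beta}={}&\epsilon\left(2\gamma+\tfrac52\eta\right)+\epsilon^2\Big[\mathcal G-\tfrac92T'+12\lambda^2+\tfrac{35}{12}g_1^4+\tfrac32g_1^2g_2^2+\left(\tfrac{13}2+2n\right)g_2^4\\
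&+\left(\tfrac{95}{16}g_1^2+\tfrac{153}{16}g_2^2-\tfrac{11}4T-8\lambda\right)\eta-\tfrac{13}4\eta'\Big].
\end{aligned}\tag{15}
$$

At $n=0$, Eq. (14) is the result of Ref. [7], Eqs. (20) and (21) there. Equation (15) follows from the general two-loop formulas of Ref. [13], as shown in Appendix B. It remains to derive the $n$ dependence of Eq. (14).

In the reference theory a triplet can enter at two loops only through the vacuum polarization of a $W$ line. That insertion is transverse. In Landau gauge, at zero Higgs momenta, it therefore survives only in the two wavefunctions and in $W$ exchange between the leptons.

The same three graphs renormalize an ordinary Yukawa coupling, so we can extract them from Eqs. (23), (29) and (35) of Ref. [13]. In units of $n\epsilon^2g_2^4$, and in terms of SU(2) Casimirs $\mathsf C$, these equations give

- $\frac{10}3\mathsf C_\phi$ for a scalar leg,
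- $-2\mathsf C_\psi$ for a fermion leg,
- $\frac{10}3(\mathsf C_1+\mathsf C_2)-2\mathsf C_\phi$ for the whole Yukawa coupling.

Subtracting the legs leaves the exchange graph,

$$
\tfrac{16}3(\mathsf C_1+\mathsf C_2-\mathsf C_\phi)=-\tfrac{32}3\,t_1\!\cdot t_2 .
$$

The leptons in the Weinberg operator form a triplet, so $t_1\cdot t_2=\frac14$. Adding the exchange graph, two lepton legs and two Higgs legs gives $-\frac83-3+5=-\frac23$, as in Eq. (14).

### E. Threshold corrections

We use the fixed-order matching of Ref. [10], valid for arbitrary masses. Let $L_i=\ln(\mu^2/M_i^2)$ and $S_L=\sum_iL_iY_i^\dagger Y_i$. The triplets renormalize the lepton and Higgs fields by

$$
z_\ell=\tfrac32\epsilon\left(S_L+\tfrac32S\right),\qquad z_\phi=3\epsilon\,\mathrm{Tr}\left(S_L+\tfrac12S\right).
$$

Define the shifted couplings

$$
\begin{aligned}
\bar Y&=Y\left(1-\tfrac12z_\ell-\tfrac12z_\phi\right),\qquad \bar Y_{u,d}=Y_{u,d}\left(1-\tfrac12z_\phi\right),\\
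\bar Y_e&=Y_e\left[1-\tfrac12z_\ell-\tfrac12z_\phi-3\epsilon(S_L+S)\right],
\end{aligned}\tag{16}
$$

$$
\begin{aligned}
\bar\lambda={}&\lambda(1-2z_\phi)+4\epsilon\,\mathrm{Tr}[E(S_L+S)]\\
&+\epsilon\sum_{i,j}\left[5|R_{ij}|^2\left(1+\frac{M_i^2L_i-M_j^2L_j}{M_i^2-M_j^2}\right)+\mathrm{Re}(R_{ij}^2)\,\frac{M_iM_j(L_i-L_j)}{M_i^2-M_j^2}\right].
\end{aligned}\tag{17}
$$

Equal masses are understood as limits. When all triplets are removed at the scale $\mu$, the SM couplings are $\bar Y_{e,u,d}$ and $\bar\lambda$, the coupling $g_2^{-2}$ shifts by $\frac43\epsilon\sum_iL_i$, and

$$
\kappa_{\alpha\beta}=\sum_i\frac{\bar Y_{i\alpha}\bar Y_{i\beta}}{M_i}\left[1+2\epsilon(\lambda-\eta)(1+L_i)+\tfrac{\epsilon}{4}(g_1^2+g_2^2)(1+3L_i)\right]. \tag{18}
$$

Reference [10] writes the shifts of the SM couplings with the opposite overall sign. The sign used here is fixed by RG invariance: differentiating Eqs. (16) and (17) cancels exactly the $S$-dependent terms in Eqs. (10) and (12).

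## IV. RG running of neutrino masses and mixing

### A. The mass matrix at NLL accuracy

Assume that at $\mu_r$

$$
|Y_i|^2\lesssim M_i/M_*\quad\text{for all }i,\qquad M_r\lesssim M_* . \tag{19}
$$

For $M_*=v^2/(2\times0.05\ \text{eV})\simeq6\times10^{14}$ GeV, this says that no single triplet contributes much more than the atmospheric mass scale. The heaviest triplets may have Yukawa couplings of order one.

Proceed as follows.

1. Evolve the renormalizable model down to $\mu_r$ with its full two-loop equations [13].
2. Diagonalize $M$, apply Eqs. (16) and (17) at $\mu=\mu_r$, and diagonalize $\bar Y_e^\dagger\bar Y_e$.
3. Evolve the SM couplings from these values with the two-loop equations of the reference theory, that is, those of Ref. [13] with $n$ triplets and $Y=0$. They are continuous at each $\mu_i$.

Then, for $\mu\le\mu_1$,

$$
\boxed{\;\kappa_{\alpha\beta}(\mu)=\sum_{i=1}^rF^{(i)}_{\alpha\beta}\,\frac{\bar Y_{i\alpha}\bar Y_{i\beta}}{M_i(\mu_r)}\;} \tag{20}
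$$

with

$$
F^{(i)}_{\alpha\beta}=\left[1+\epsilon\left(2\lambda-2\eta+\frac{g_1^2+g_2^2}4\right)\right]_{\mu_i}\exp\left(-\int_\mu^{\mu_i}\!\gamma^\kappa_{\alpha\beta}\,d\ln\mu'-\int_{\mu_i}^{\mu_r}\!\gamma^Q_{\alpha\beta}\,d\ln\mu'\right). \tag{21}
$$

Let $\mathcal L$ be any large logarithm, including any $\ln(M_j/M_i)$. Equation (20) contains all terms of order $\epsilon^k\mathcal L^k$ and $\epsilon^{k+1}\mathcal L^k$. Its error is of order $\epsilon^{k+2}\mathcal L^k/M_*$. We establish this in three steps.

*The reference theory.* Here $\kappa$ is linear in the $K_i$. Each $K_i$ runs with $\gamma^Q$ above $\mu_i$, is matched by Eq. (18) with $L_i=0$, and runs with $\gamma^\kappa$ below $\mu_i$.

At one loop, the decoupling of another triplet $j$ affects only the $W$ propagator. That correction vanishes at $\mu_j$. Two-loop running and one-loop matching thus give Eq. (21), which is NLL accurate in the reference theory.

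*Triplet Yukawa loops produce no large logarithms.* Put $x_j=M_j/M_r$. Consider the threshold $\mu_j$, or the interval just above it, where $j$ is the heaviest active triplet. Every term absent from the reference theory contains a factor $|Y_i|^2$ or $M_i\kappa$ with $i\le j$. By Eq. (19) it is bounded by $x_j$. This also covers the feedback of $C$ and $D$.

Mass ratios do not spoil the bound. In the mass basis each $\Sigma_i$ has a parity broken only by $Y_i$. A correction to $M_i$ proportional to another mass therefore carries two factors of $Y_i$. For example, $|R_{ij}|^2M_j\lesssim x_j^2M_i$.

These terms act only at scales above $\mu_j$. Any logarithm accumulated between there and $\mu_r$ is at most $\ln(1/x_j)$, and

$$
x\ln^k(1/x)\le(k/e)^k\qquad(0<x\le1).
$$

Their effect at $k$ loops is thus $O(\epsilon^k)$, uniformly in the mass ratios.

They are therefore needed only to first order. To that order they can be moved to $\mu_r$ and treated as a shift of the boundary conditions. Moving them costs a further factor $\epsilon\ln(1/x_j)$, which obeys the same bound. The remaining logarithms that multiply this shift are summed by the reference theory.

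*The shift is given by Eqs. (16) and (17).* A first-order shift can be computed at fixed order. Expanding Eq. (20) to $O(\epsilon)$ at $\mu=\mu_r$ reproduces Eq. (18) for arbitrary masses, and the SM couplings are reproduced by construction. The only remaining freedom is how the shift of $K$ is shared among the $K_i$.

The factors $z_\ell$ and $z_\phi$ act on all $K_i$ alike. The other one-loop Yukawa graphs are the $\ell\phi$ bubbles on a triplet line. They amount to a redefinition of $\Sigma$, which leaves $K$ invariant but transfers a piece between $K_i$ and $K_j$.

For $i<j$, the effect of this transfer on Eq. (20) is at most of order

$$
\epsilon\,|R_{ij}|\,|Y_i||Y_j|\left(1+\ln\frac1{x_i}\right)\left|\frac{F^{(i)}-F^{(j)}}{M_i-M_j}\right|\lesssim\frac{\epsilon^2}{M_*}\,x_i\left(1+\ln\frac1{x_i}\right)^2 .
$$

Here we used $F^{(i)}-F^{(j)}=O(\epsilon\ln(M_j/M_i))$. The diagonal bubbles displace $\mu_i$ by a relative amount $\epsilon x_i\ln(1/x_i)$, which is also an $O(\epsilon^2)$ effect. Both are beyond NLL accuracy, and this completes the derivation.

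### B. Dependence on the thresholds

If the charged-lepton Yukawa couplings are neglected, each $F^{(i)}$ is a positive number. Below $\mu_r$, the mixing angles then change only through the ratios $F^{(i)}/F^{(j)}$. Apart from the matching factors in Eq. (21), these ratios equal $\exp\int_{\mu_i}^{\mu_j}\Delta\,d\ln\mu$, where

$$
\begin{aligned}
\Delta={}&\epsilon\left[4\lambda+\tfrac32(g_1^2+g_2^2)\right]\\
&-\epsilon^2\left[4\lambda(10\lambda+2T+g_1^2)-4T'+\tfrac{457}{24}g_1^4+\tfrac{89}4g_1^2g_2^2+\left(\tfrac{325}{24}+\tfrac83n\right)g_2^4\right].
\end{aligned}\tag{22}
$$

The one-loop term is the familiar threshold rescaling [4, 5].

For three triplets and invertible $\bar Y$, put $\bar K=\bar Y^TM^{-1}\bar Y$. Equation (20) gives

$$
\bar K^{-1}\kappa(\mu)=\bar Y^{-1}\,\mathrm{diag}(F^{(1)},F^{(2)},F^{(3)})\,\bar Y .
$$

Whatever the mixing angles and Majorana phases, the eigenvalues of $\bar K^{-1}\kappa$ must therefore be the real numbers $F^{(i)}$. This tests a high-scale texture against data without a scan over Yukawa matrices.

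### C. The fate of a massless neutrino

For singlets, one-loop running preserves $\det K=0$, both with two heavy fields and with three fields whose Yukawa matrix has rank two [6]. Both statements fail for triplets.

**Three triplets with $Y$ of rank two.** Work at leading logarithmic order and to lowest order in $Y$. The coefficient of $\eta$ is $\frac52$ above a threshold and $-\frac32$ below it. Hence

$$
F^{(i)}_{\alpha\beta}=f_i\,d_\alpha d_\beta\,e^{-4\tau_{i\alpha}-4\tau_{i\beta}},\qquad \tau_{i\alpha}=\epsilon\int_{\mu_i}^{\mu_r}y_\alpha^2\,d\ln\mu,
$$

where $f_i$ is flavor independent and $d_\alpha\simeq1$ is independent of $i$. It follows that

$$
\kappa=d\,\hat Y^T\hat M^{-1}\hat Y\,d,\qquad \hat Y_{i\alpha}=Y_{i\alpha}e^{-4\tau_{i\alpha}},\qquad \hat M_i=M_i/f_i .
$$

Let $Yu=0$ with $|u|=1$, and let $w^TY=0$ with $w^T\hat Mw\ne0$. To leading order in $\tau$, we have $\hat Y^{-1}=uw^T/(w^T\hat Yu)$. The largest singular value of $\kappa^{-1}$ is then $|w^T\hat Mw|/|w^T\hat Yu|^2$. Keeping only $y_\tau$, we obtain

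$$
m_{\min}=8v^2|u_\tau|^2\,\frac{\left|\sum_iw_iY_{i\tau}\,\tau_{i\tau}\right|^2}{\left|\sum_iw_i^2M_i/f_i\right|}. \tag{23}
$$

This vanishes for degenerate triplets and is generically nonzero otherwise. It contains two powers of a logarithm. The known two-loop source of a lightest mass [7, 15], which is the last term of Eq. (14), contains one.

**Two triplets.** Here the effect comes from the new vertex $C$. Let $t=\epsilon\ln(\mu/\mu_2)$, and write $y=Y_1$. At $t=0$ we have $\kappa=k^Tk$, with $k=Y_2/\sqrt{M_2}$.

Let $U(t,t')$ be the evolution matrix generated by $\frac12\alpha_\kappa+P_\kappa$, and put $k(t)=kU(t,0)$. Equation (6) gives $\kappa=k(t)^Tk(t)+\delta\kappa$, where

$$
\delta\kappa=4\int_0^tdt'\,U^T(t,t')\left(y^TC^\dagger Y_e+Y_e^TC^*y\right)_{t'}U(t,t')=O(t^2).
$$

The matrix $K-\delta\kappa$ has rank two. Let $u$ be its unit null vector at $t$, so that $k(t)u=y(t)u=0$. Then

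$$
m_{\min}=\tfrac{v^2}2\,|u^T\delta\kappa\,u|+O(t^4).
$$

To leading order, Eqs. (6) and (9) give

$$
y(t')\,U(t,t')\,u=(t-t')(yP_\kappa-\dot y)u=-4(t-t')\,yEu,
$$

and Eq. (7) gives $C^\dagger Y_e=2t'\,y^*\kappa E$. Therefore

$$
u^T\delta\kappa\,u=-64\,(y^*k^T)(yEu)(kEu)\int_0^t(t-t')\,t'\,dt' .
$$

The integral equals $t^3/6$. At the lower threshold we find

$$
m_{\min}=\frac{16v^2}{3M_2}\left(\epsilon\ln\frac{M_2}{M_1}\right)^3\left|Y_1^*Y_2^T\right|\,\left|Y_1Eu\right|\,\left|Y_2Eu\right|+O(t^4). \tag{24}
$$

One-loop running below $\mu_1$ preserves the rank, so this mass survives to low energies. The equations of Ref. [5] give exactly zero in this case.

## V. Illustrative examples

The numbers below come from substituting round values into the formulas above. We have not integrated the equations numerically.

Take $g_1^2=0.16$, $g_2^2=y_t^2=0.33$, $\lambda=0$ and $n=1$, which are typical of intermediate scales. The two brackets in Eq. (22) are $0.74$ and $2.1$. The two-loop term thus lowers the exponent that controls the mixing by about 2%.

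For a heaviest triplet with $|Y_r|=1$, Eq. (16) lowers $K_r$ by $\frac{15}4\epsilon\simeq2.4\%$. It also removes the leading dependence on the matching scale, which is about 4% for a factor of two in $\mu$.

For Eq. (23), let $Y_1$ and $Y_2$ be parallel to a unit vector $\hat y$, and let them contribute $m_a$ and $m_b$ to the mass matrix. Then

$$
m_{\min}=16\,|u_\tau\hat y_\tau|^2\left(\epsilon y_\tau^2\ln\frac{M_2}{M_1}\right)^2\left|\frac{m_am_b}{m_a+m_b}\right| .
$$

Choose $m_a=m_b=0.025$ eV, $y_\tau^2=10^{-4}$, $M_1=10^4$ GeV and $M_2=10^{12}$ GeV. This gives $m_{\min}\simeq3\times10^{-11}|u_\tau\hat y_\tau|^2$ eV. It is about fifty times the contribution of the same two triplets through the two-loop term at $\mu=100$ GeV.

By contrast, Eq. (24) is suppressed by $|Y_1|^2$. When Eq. (19) holds, it is smaller than the two-loop term.

## VI. Summary and conclusions

Between Type-III thresholds, the Weinberg operator mixes at one loop with $e^c\Sigma\phi^\dagger\phi^\dagger$, and through it with $\Sigma\Sigma\phi^\dagger\phi$. Equations (6)–(12) give the complete evolution at dimension five for arbitrary perturbative Yukawa couplings. They show that triplet thresholds, unlike singlet thresholds, can raise the rank of the neutrino mass matrix at leading logarithmic order.

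Equation (20) gives the low-energy mass matrix at NLL accuracy for any triplet spectrum. It rests on a simple property of the seesaw: a triplet light enough to produce a large threshold logarithm has a correspondingly small Yukawa coupling.

Two limitations remain. If large cancellations allow the lighter triplets to have large Yukawa couplings, Eq. (19) fails. NLL accuracy would then require two-loop terms that we have not computed, although the one-loop equations still apply. Also, Eq. (20) gives the running $\overline{\rm MS}$ coefficient, and converting it to pole masses requires the usual model-independent matching at the weak scale.

## Appendix A: Evaluation of the one-loop equations

Write $\phi=(\phi^+,h)$ and

$$
\Sigma=\begin{pmatrix}\Sigma^0&\sqrt2\,\Sigma^+\\ \sqrt2\,\Sigma^-&-\Sigma^0\end{pmatrix}.
$$

Group the fermions as $\psi_0=(\nu,\Sigma^0)$, $\psi_+=(e^c,\Sigma^+)$ and $\psi_-=(e,\Sigma^-)$. To first order in the charged scalar,

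$$
W=\tfrac12\psi_0^T\mathcal N\psi_0+\psi_+^T\mathcal C\psi_-+\phi^+\psi_0^TA\psi_-+\phi^-\psi_+^TB\psi_0,
$$

where

$$
\mathcal N=\begin{pmatrix}-h^2\kappa&hY^T\\ hY&M+|h|^2D_s\end{pmatrix},\qquad
\mathcal C=\begin{pmatrix}\bar hY_e&\sqrt2\,\bar h^2C\\ \sqrt2\,hY&M+|h|^2D\end{pmatrix},
$$

$$
A=\begin{pmatrix}h\kappa&-\sqrt2\,Y^T\\ Y&\sqrt2\,\bar hD_a\end{pmatrix},\qquad
B=\begin{pmatrix}Y_e&2\bar hC\\ 0&\sqrt2\,hD_a\end{pmatrix}.
$$

In Eq. (5), the sum over real scalars equals the sum over $h,\bar h,\phi^+,\phi^-$. Set $P=\frac32S+\frac12E$ and $G=Y^\dagger D_++2Y_e^\dagger C$. Then

$$
\Gamma_0=\begin{pmatrix}P&\bar hG\\ -hY^*\kappa&R^T\end{pmatrix},\quad
\Gamma_-=\begin{pmatrix}P&\sqrt2\,\bar hG\\ -\sqrt2\,hY^*\kappa&R^T\end{pmatrix},\quad
\Gamma_+=\begin{pmatrix}Y_e^*Y_e^T&0\\0&R^T\end{pmatrix}.
$$

The Yukawa terms of Eq. (4) become

$$
\dot{\mathcal N}\supset\Gamma_0^T\mathcal N+\mathcal N\Gamma_0+2(\mathcal V_0+\mathcal V_0^T),\qquad \dot{\mathcal C}\supset\Gamma_+^T\mathcal C+\mathcal C\Gamma_-+2\mathcal V_c,
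$$

with

$$
\mathcal V_0=\mathcal N_h\mathcal N^*\mathcal N_{\bar h}+A\,\mathcal C^\dagger B,\qquad \mathcal V_c=\mathcal C_h\mathcal C^\dagger\mathcal C_{\bar h}+\mathcal C_{\bar h}\mathcal C^\dagger\mathcal C_h+B\mathcal N^*A .
$$

Multiplying out to first order in $W_5$ gives

$$
\mathcal V_0=\begin{pmatrix}h^2(\kappa E-2Y^TC^\dagger Y_e)&hY^TM^*D_+^T\\ hYE&|h|^2(2YY_e^\dagger C+RD_+)\end{pmatrix},
$$

$$
\mathcal V_c=\begin{pmatrix}3\bar h(Y_eS+2CM^*Y)&\sqrt2\,\bar h^2(Y_e\kappa^*Y^T+Y_eY^\dagger D_+-2CR^T)\\ \sqrt2\,h(YE+D_+M^*Y)&2|h|^2(2YY_e^\dagger C+RD-D_aR^T)\end{pmatrix}.
$$

The remaining terms of Eq. (4) are flavor diagonal.

The operator $V_{ab}\partial_a\partial_b$ multiplies every triplet scalar pair by $4\lambda$. It sends $\phi^\dagger\phi$ to $12\lambda\,\phi^\dagger\phi+4m^2$.

Gauge exchange gives the following factors.

| Fermion pair | Factor |
|---|---|
| $\ell\ell$ | $\frac32(g_1^2+g_2^2)$ |
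| $e^c\Sigma$ | $0$ |
| $\Sigma\Sigma$, singlet | $-12g_2^2$ |
| $\Sigma\Sigma$, triplet | $-6g_2^2$ |
| $\ell\Sigma$ | $-6g_2^2$ |
| $\ell e^c$ | $-3g_1^2$ |

Comparing powers of $h$ and $\bar h$ yields Eqs. (6)–(11). The leptonic traces in $\dot\lambda$ and $\dot m^2$ are the $|h|^4$ and $|h|^2$ terms of

$$
-\mathrm{Tr}[(\mathcal N^\dagger\mathcal N)^2]-2\,\mathrm{Tr}[(\mathcal C^\dagger\mathcal C)^2].
$$

## Appendix B: Two-loop running of an active triplet

We evaluate Eqs. (35) and (63) of Ref. [13] to first order in $Y$. Let $c=\frac34g_2^2+\frac14g_1^2$ and $c_\Sigma=2g_2^2$. The group-dependent coefficients of the fermion and scalar Casimirs in those equations are

$$
a_2=\tfrac{10}3n-\tfrac{257}{12},\qquad b_2=\tfrac{73}4-2n,\qquad a_1=\tfrac{211}{12},\qquad b_1=-\tfrac{41}4 .
$$

The two-loop pure gauge part of $d\ln Y/d\ln\mu$, in units of $\epsilon^2$, is

$$
-6c^2+6cc_\Sigma-\tfrac32c_\Sigma^2+\left(\tfrac{11}4a_2+\tfrac34b_2\right)g_2^4+\tfrac14(a_1+b_1)g_1^4
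=\left(\tfrac{23}3n-\tfrac{547}{12}\right)g_2^4+\tfrac34g_1^2g_2^2+\tfrac{35}{24}g_1^4 .
$$

For the mass it is

$$
-3c_\Sigma^2+4a_2g_2^4=\left(\tfrac{40}3n-\tfrac{293}3\right)g_2^4 .
$$

Twice the first expression minus the second gives the pure gauge terms of Eq. (15). The Yukawa and quartic terms of the Higgs wavefunction are those of the SM, and contribute $\mathcal G-\frac92T'+12\lambda^2$.

For the terms containing $E$, the fermion line begins with $Y$ and continues with alternating factors $Y_e^\dagger$ and $Y_e$. Exchanging the Higgs legs of the first two vertices gives a sign $s$, which is $+1$ for a triplet and $-1$ for a singlet. In the notation of Ref. [13], the basic contractions are

$$
Y^aY^{\dagger b}Y^b\to YE,\qquad Y^bY^{\dagger a}Y^b\to sYE,\qquad \lambda_{abcd}Y^bY^{\dagger c}Y^d\to2\lambda(1+s)YE .
$$

Chains with the external Higgs at the third vertex vanish by hypercharge conservation. The structure $H_{2t}$ vanishes because $\Sigma$ and $e^c$ share no gauge charge. The remaining terms sum to $Y$ times

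$$
-\left(3s+\tfrac14\right)E^2+\left[-\left(2s+\tfrac34\right)T-4(1+s)\lambda+s\left(3c_\Sigma+2c+5g_1^2\right)+\tfrac{11}4c-\tfrac14g_1^2\right]E .
$$

Setting $s=1$ gives the $\eta$ and $\eta'$ terms of Eq. (15). As a check, $s=-1$ and $c_\Sigma=0$ give the standard singlet result

$$
\tfrac{11}4E^2+\left(\tfrac54T+\tfrac9{16}g_2^2-\tfrac{81}{16}g_1^2\right)E .
$$
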